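\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\smn}{S_{m,n}}
\newcommand{\Smn}{S_{m+M,n+N}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfm}{\mathfrak{m}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\gdim}{g-dim}
\DeclareMathOperator{\pn}{pn}
\DeclareMathOperator{\ic}{\#ic}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title[The piece number theorem without normalization]{The piece number theorem for $D$-semianalytic sets without normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32B20; Secondary 03C10, 12J25, 32P05}

\begin{abstract}
Let $K$ be a complete, non-trivially valued non-Archimedean field of characteristic $0$, algebraically closed or not. \c{C}elikler proved that the fibers of a $D$-semianalytic set over $K$ have bounded piece number. We give a short proof which uses neither normalization nor the dimension theory of quasi-affinoid algebras. The bound comes from one induction, by Cramer's rule and Weierstrass division, on the uniform dimension of modules over Tate algebras. The parameterized smooth stratification theorem is also recovered.
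\end{abstract}

\maketitle

\section{Introduction}

This paper concerns families of $D$-semianalytic sets over a complete, non-trivially valued non-Archimedean field $K$. The piece number of such a set is, roughly, the least number of irreducible components in a decomposition of the set into $D$-semianalytic manifolds. \c{C}elikler \cite[Theorem 5.5]{piece} proved that in characteristic $0$ the piece numbers of the fibers of a $D$-semianalytic set are bounded. We give a simpler proof of this theorem in its full generality (Theorem \ref{main}). His Parameterized Smooth Stratification Theorem \cite[Theorem 4.3]{piece} comes out of the same argument (Theorem \ref{strat} and Corollary \ref{dim}).

The first bound of this kind is due to Lipshitz \cite{isop}, for isolated points in the fibers of affinoid varieties. Bartenwerfer \cite{bart} introduced the piece number and bounded it for analytic varieties. The extension in \cite{piece} rests on two main results of \cite{dimtheory}: the Parameterized Normalization Lemma, and the equality of geometric and Krull dimension. These draw in turn on the Nullstellensatz and on regularity and flatness theorems for separated power series \cite{RoSPS}. Normalization is delicate here, since a quasi-affinoid algebra need not be a finite extension of a ring of separated power series, and the set has to be subdivided first. Smooth stratifications were also constructed by Lipshitz and Robinson \cite{LRstrat} and, through desingularization, by Nowak \cite{nowak}, and a general cell decomposition is given in \cite{CL}. For the piece number theorem itself we know of no proof other than that of \cite{piece}.

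Three observations make normalization unnecessary. First, the number of components is at most the uniform dimension of the coordinate ring. This invariant makes sense for all modules and cannot decrease under restriction of scalars, so it can be bounded by removing one variable at a time, with no need for injectivity or primality. Second, finitely many points of an open polydisc lie in a closed polydisc, whose radius can be made one more parameter. Hence only variables ranging over closed discs ever have to be removed. Third, a Jacobian minor of maximal size gives a stratum together with reduced local equations for all of its fibers. This ties the components of the set of $K$-rational points to minimal primes, with no comparison of dimensions.

The tools are old. Uniform dimension is due to Goldie \cite{goldie}. Lowering the number of variables by dividing by a maximal minor is the method of Hermann \cite{hermann}, which Aschenbrenner \cite{asch} adapted to restricted power series. Making a series regular by dividing by its dominant coefficient is a device of Denef and van den Dries \cite{DD} and Lipshitz \cite{rigid}. The determinantal derivations of Section 4 are familiar from real geometry, for instance from \cite{GV}. The plan of stratifying and then counting the components of each stratum is that of \cite{piece}. What we add is the way in which the components are counted.

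Section 2 collects definitions and known facts. In Section 3 we bound the uniform dimension in a family of modules. Section 4 constructs the stratification, and Section 5 combines the two.

\section{Preliminaries}

We recall the objects of \cite{RoSPS} and \cite{piece} in the form in which they will be used. Let $K^\circ$ be the valuation ring of $K$, let $K^{\circ\circ}$ be its maximal ideal, and put $P_{m,n}:=(K^\circ)^m\times(K^{\circ\circ})^n$.

\begin{defn}
Fix a complete quasi-Noetherian subring $E$ of $K^\circ$. Let $\mathcal B$ be the family of rings obtained from $E$ by adjoining a zero sequence from $K^\circ$, inverting the elements of absolute value $1$, and completing. The ring of \emph{separated power series} in $x=(x_1,\dots,x_m)$ and $\rho=(\rho_1,\dots,\rho_n)$ is
$$\smn:=K\otimes_{K^\circ}\varinjlim_{C\in\mathcal B}C\langle x\rangle[[\rho]].$$
We call the $x_i$ \emph{closed} variables and the $\rho_j$ \emph{open} variables. The ring $T_m:=S_{m,0}$ is the Tate algebra.
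\end{defn}

We use the elementary properties of this construction freely (see \cite[\S2.1]{RoSPS}). For $C\in\mathcal B$ and $\varepsilon>0$, the quotient of $C$ by $C_\varepsilon:=\{c\in C:|c|\le\varepsilon\}$ is Noetherian. The Gauss norm $\|f\|$ is attained by a coefficient of $f$, and finitely many series of norm at most $1$ lie in a common $C\langle x\rangle[[\rho]]$. Members of $\smn$ are analytic functions on $P_{m,n}$, where \emph{analytic} means locally given by convergent power series. The ring $\smn$ is stable under partial derivatives and under translations by points of $P_{m,n}$.

In $\Smn$ the variables $x,\rho$ are the \emph{parameters}. The \emph{fiber variables} are the closed variables $y_1,\dots,y_M$ and the open variables $\lambda_1,\dots,\lambda_N$. For $p\in P_{m,n}$ we write $f(p)\in S_{M,N}$ for the specialization of a series $f$, and $X(p)\subset P_{M,N}$ for the fiber of a set $X$. Translating $p$ to the origin shows that the kernel $\mfm_p$ of $f\mapsto f(p)$ is generated by the entries of $(x,\rho)-p$.

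A series is \emph{small} if it has norm at most $1$, and norm less than $1$ when all open variables are set to $0$. A member of $S_{m+M,n}$ is \emph{regular in $y_M$} if it is the sum of a small series and a polynomial in $K^\circ[x,y]$ which is monic in $y_M$. We quote two theorems about these rings.

\begin{thm}[{\cite[\S2.2 and \S2.3]{RoSPS}}]\label{WD}
\textup{(i)} The ring $\smn$ is Noetherian.

\textup{(ii) (Weierstrass Division)} If $G\in S_{m+M,n}$ is regular in $y_M$, then $S_{m+M,n}/(G)$ is a finite module over $S_{m+M-1,n}$.
\end{thm}

For an ideal $J$ of $\smn$, let $V(J)\subset P_{m,n}$ be its set of $K$-rational zeros. For a set $W$, let $\ideal(W)$ be the ideal of functions vanishing on $W$. A set of the form $V(J)\cap\{g\ne0\}$ with $g\in\smn$ will be called \emph{basic}.

\begin{defn}\label{grf}
A \emph{generalized ring of fractions} over $\smn$ is a ring with a presentation
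$$B=R/(g_1v_1-f_1,\dots,g_kv_k-f_k).$$
Here $R$ is the ring of separated power series in $x,\rho$ and further variables $v_1,\dots,v_k$, each closed or open, and $f_i,g_i\in R$ do not involve $v_i,\dots,v_k$. Let $\Gr B$ be the basic set defined by $g_iv_i=f_i$ for all $i$ and $g_1\cdots g_k\neq0$. Let $\pi$ be the projection which forgets the $v_i$, and put $\Dom B:=\pi(\Gr B)$. As $\pi$ is injective on $\Gr B$, members of $B$ are functions on $\Dom B$. A \emph{$D$-semianalytic set} is a finite union of sets $\Dom B\cap V(I)$, where $I$ is an ideal of $B$.
\end{defn}

\begin{defn}
The \emph{geometric dimension} $\gdim X$ of a non-empty set $X\subset K^\ell$ is the largest $d$ such that the projection of $X$ to some $d$ of the coordinates has an interior point. The set $X$ is an \emph{$e$-dimensional submanifold} if near each of its points it is an $e$-dimensional coordinate subspace in some analytic local coordinates on $K^\ell$.
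\end{defn}

A submanifold is a $K$-analytic manifold in the subspace topology, as required in \cite{piece}. For submanifolds and the Inverse Function Theorem see \cite[Part II]{serre}.

Solving $v_i=f_i/g_i$ successively, and using that $K^\circ$ and $K^{\circ\circ}$ are open, we see that $\Dom B$ is open and that $\Gr B$ is the graph of an analytic map on it. Hence $\pi$ carries submanifolds contained in $\Gr B$ to submanifolds of the same dimension. Each set $\Dom B\cap V(I)$ is the image of a basic subset of $\Gr B$. Conversely, if $W=V(J)\cap\{g\neq0\}$ is a basic subset of $\Gr B$, then as in \cite{piece} we adjoin the fraction $0/g$ and find that $\pi(W)$ is $D$-semianalytic:
\begin{equation}\label{lift}\tag{$\ast$}
\pi(W)=\Dom B'\cap V(JB'),\qquad B':=B\langle v_{k+1}\rangle/(gv_{k+1}).
\end{equation}
These remarks apply to fibers as well. If $B$ is a generalized ring of fractions over $\Smn$, we count all the $v_i$ as fiber variables. Specializing the $f_i$ and $g_i$ at $p$ then gives a generalized ring of fractions $B(p)$ over $S_{M,N}$ with $\Gr (B(p))=(\Gr B)(p)$.

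The next lemma is a case of the well-known Strong Noetherian Property; compare \cite[Lemma 3.1.6]{RoSPS} and \cite[\S4.2]{CL}. For completeness we prove it by the usual standard basis argument, which is not used again.

\begin{lem}\label{SNP}
Let $F=\sum_\mu a_\mu(x,\rho)y^\mu\in S_{m+M,n}$. There are a finite set $Z\subset\mathbb N^M$ and small series $e_\mu\in S_{m+M,n}$ such that $F=\sum_{\mu\in Z}a_\mu\,(y^\mu+e_\mu)$.
\end{lem}

\begin{proof}
We may assume $\|F\|\le1$. It suffices to write $F$ as a finite sum $\sum a_\mu H_\mu$ with $\|H_\mu\|\le1$. Indeed, if $Z$ is large, the part $e_\mu$ of $H_\mu$ whose $y$-exponents lie outside $Z$ is small, and $F=\sum_{\mu\in Z}a_\mu y^\mu+\sum a_\mu e_\mu$.

Let $J\subset\smn$ be the ideal generated by the $a_\mu$. The \emph{leading monomial} of a non-zero $g\in\smn$ is chosen among the $x^\alpha\rho^\beta$ whose coefficient has absolute value $\|g\|$: take $\beta$ least and then $\alpha$ greatest, in the degree-lexicographic order. By Dickson's Lemma there are $g_1,\dots,g_s\in J$, with leading monomials $w_i$ and leading coefficients $1$, such that the leading monomial of every non-zero member of $J$ is divisible by some $w_i$. Write $g_i$ as a finite sum $\sum c_{i\mu}a_\mu$, and choose $0<\varepsilon<1$ with all $\varepsilon\|c_{i\mu}\|\le1$. Choose $C\in\mathcal B$ such that $R:=C\langle x,y\rangle[[\rho]]$ contains $F$ and the $g_i$.

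In the Noetherian ring $(C/C_\varepsilon)[x,y][[\rho]]$, the series $F$ lies in the $(\rho)$-adic closure of the ideal generated by the $a_\mu$. This ideal is closed by Krull's Intersection Theorem. So $F=\sum a_\mu H'_\mu+F'$, where the sum is finite, $H'_\mu\in R$ and $\|F'\|\le\varepsilon$.

Let $g_i'$ be the sum of the terms of $g_i$ whose coefficients have absolute value $1$. Given $h\in R$, rewrite each term divisible by some $w_i$, for the first such $i$, by the rule $w_i\mapsto w_i-g_i'$, and repeat. Each rewriting raises $\beta$, or keeps $\beta$ and lowers $\alpha$. So the process terminates modulo $C_\eta$ and $(\rho)^k$, for all $\eta>0$ and all $k$. In the limit it gives $h=\sum Q_ig_i'+h_0$ in $R$, where $\|Q_i\|,\|h_0\|\le\|h\|$ and no monomial of $h_0$ is divisible by any $w_i$. Since $\|g_i-g_i'\|<1$ and $R$ is complete, successive approximation gives the same statement with $g_i$ in place of $g_i'$.

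Take $h=F'$. The coefficients of $h_0$ with respect to $y$ then lie in $J$, so they vanish by the choice of the $w_i$. Thus $H_\mu:=H_\mu'+\sum_ic_{i\mu}Q_i$ is as required.
\end{proof}

\section{Families of Modules}

Here we prove the finiteness statement behind the piece number theorem. In this section all fiber variables are closed.

\begin{defn}
The \emph{uniform dimension} $\udim L$ of a module $L$ is the supremum of the integers $k$ such that $L$ contains a direct sum of $k$ non-zero submodules.
\end{defn}

\begin{lem}\label{cramer}
Let $T$ be a Noetherian domain.

\textup{(i)} An ideal $I$ of $T$ has at most $\udim(T/I)$ minimal primes.

\textup{(ii)} Let $L$ be the cokernel of a matrix over $T$ with $a$ rows and rank $r$, and let $f$ be a non-zero $r\times r$ minor, with $f=1$ if $r=0$. Then
$$\udim L\le a+\udim(L/fL).$$
\end{lem}

\begin{proof}
(i) The minimal primes $\mfq_1,\dots,\mfq_k$ of $I$ are associated primes, so $T/I$ has submodules $L_i\simeq T/\mfq_i$. Their sum is direct, because an element of $(\bigcap_{j\ne i}\mfq_j)\setminus\mfq_i$ acts injectively on $L_i$ and kills the other $L_j$.

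(ii) Let $L_0$ be the torsion submodule of $L$. A vector $v\in T^a$ representing an element of $L_0$ is a combination, over the fraction field of $T$, of the $r$ columns used in $f$. By Cramer's rule $fv$ is a combination of them over $T$. So $fL_0=0$. If $l\in L$ and $fl\in L_0$, then $l\in L_0$ and hence $fl=0$. Thus $L_0\cap fL=0$, and $L_0$ embeds in $L/fL$.

Now take a direct sum of non-zero submodules of $L$. Since $L$ has rank at most $a$, all but at most $a$ of the summands lie in $L_0$. Those that do number at most $\udim(L/fL)$.
\end{proof}

Up to constant factors, the non-zero specializations of a series fall into finitely many regular families.

\begin{lem}\label{regular}
Let $M\ge1$ and $F\in S_{m+M,n}$. There are a polynomial automorphism $\phi$ of the $y$ variables and finitely many series $G_\nu$, in $x,\rho,y$ and additional parameters, with the following properties.

\textup{(i)} Each $\phi(G_\nu)$ is regular in $y_M$.

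\textup{(ii)} If $p\in P_{m,n}$ and $F(p)\neq0$, then $F(p)=c\,G_\nu(q)$ for some $\nu$, some $c\in K^\times$ and some parameter value $q$ extending $p$.
\end{lem}

\begin{proof}
Write $F$ as in Lemma \ref{SNP} and order $Z$ lexicographically. For $\nu\in Z$ put
$$G_\nu:=(y^\nu+e_\nu)+\sum_{\mu\in Z\setminus\{\nu\}}u_\mu\,(y^\mu+e_\mu),$$
where $u_\mu$ is a new parameter, closed if $\mu<\nu$ and open if $\mu>\nu$. Let $d$ exceed all entries of members of $Z$. Put $\phi(y_i)=y_i+y_M^{d^{M-i}}$ for $i<M$ and $\phi(y_M)=y_M$. Then $\phi(y^\mu)$ is monic in $y_M$, and its degree increases strictly with $\mu\in Z$. Since $\phi(G_\nu)$ differs from $\phi(y^\nu)+\sum_{\mu<\nu}u_\mu\phi(y^\mu)$ by a small series, (i) holds.

For (ii), let $\nu$ be the last index in $Z$ at which $|a_\nu(p)|$ is maximal. Take $c=a_\nu(p)$ and give $u_\mu$ the value $a_\mu(p)/c$.
\end{proof}

\begin{thm}\label{modules}
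Let $L$ be a finite $S_{m+M,n}$-module. Then the uniform dimensions of the $T_M$-modules $L(p):=L/\mfm_pL$, for $p\in P_{m,n}$, are bounded.
\end{thm}

\begin{proof}
We use induction on $M$, for all $m,n$ at once. Write $L$ as the cokernel of a matrix with $a$ rows. If $M=0$, then $L(p)$ is a vector space of dimension at most $a$.

Let $M\ge1$. Apply Lemma \ref{regular} to every minor of the matrix, including the empty minor $1$. This gives finitely many series $G$, each in some ring $S_{m'+M,n'}$ and each with an automorphism $\phi$. Put
$$L_G:=L\otimes_{S_{m+M,n}}\bigl(S_{m'+M,n'}/(G)\bigr).$$
By Weierstrass Division, $L_G$ is a finite module over $S_{m'+M-1,n'}$ acting through $\phi^{-1}$, which fixes the parameters. By induction there is a bound $\Gamma_G$ for the uniform dimensions of the $L_G(q)$ over $T_{M-1}$. The same bound holds over $T_M$, since every $T_M$-submodule is a $T_{M-1}$-submodule.

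Given $p$, choose a minor $F$ of largest size with $F(p)\ne0$, and write $F(p)=c\,G(q)$ as in Lemma \ref{regular}. Then $L(p)/F(p)L(p)=L_G(q)$. Lemma \ref{cramer}(ii) gives $\udim L(p)\le a+\max_G\Gamma_G$.
\end{proof}

\section{Parameterized Stratification}

We next divide a basic set into manifolds, keeping track of local equations for their fibers. Characteristic $0$ enters the paper only through Lemma \ref{generic}.

\begin{defn}
A tuple $f=(f_1,\dots,f_r)$ from $S_{M,N}$ \emph{cuts out} a set $W\subset P_{M,N}$ if, for every $b\in W$, the Jacobian matrix of $f$ has rank $r$ at $b$ and $W$ coincides with $\{f=0\}$ near $b$. In this case we call $W$ \emph{smooth}; it is a submanifold of dimension $M+N-r$. A set $W\subset P_{m+M,n+N}$ is \emph{fiberwise smooth} if there is a single tuple $f$ from $\Smn$ such that $f(p)$ cuts out $W(p)$ for every $p\in P_{m,n}$.
\end{defn}

Both properties pass to open subsets of $W$.

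\begin{lem}\label{generic}
Let $\operatorname{Char}K=0$ and let $W\subset P_{m+M,n+N}$ be basic and non-empty. There is a $\Delta\in\Smn$ such that $W\cap\{\Delta\ne0\}$ is non-empty and fiberwise smooth.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_\ell$ be the fiber variables and put $J=\ideal(W)$. Since $W$ is basic, it is open in $V(J)$. Take $r$ maximal such that, for some $f_1,\dots,f_r\in J$ and some numbering of the $z_j$,
$$\Delta:=\det\frac{\partial(f_1,\dots,f_r)}{\partial(z_1,\dots,z_r)}\notin J.$$
We allow $r=0$ and $\Delta=1$. Then $W\cap\{\Delta\neq0\}$ is non-empty. By maximality the derivations
$$\delta_jh:=\det\frac{\partial(f_1,\dots,f_r,h)}{\partial(z_1,\dots,z_r,z_j)}\qquad(r<j\le\ell)$$
map $J$ into $J$.

Fix $(p,b)\in W$ with $\Delta(p,b)\ne0$. The functions $w_i=f_i(p)$ for $i\le r$ and $w_j=z_j-b_j$ for $j>r$ are local coordinates at $b$. Evaluating $\delta_j$ on them shows that it acts on the fiber as $\Delta(p)\,\partial/\partial w_j$. For $h\in\Smn$ let $\bar h\in K[[w_{r+1},\dots,w_\ell]]$ be the Taylor series at $b$ of the restriction of $h(p)$ to $\{f(p)=0\}$. Then $\bar\Delta$ is a unit and
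$$\overline{\delta_jh}=\bar\Delta\cdot\partial\bar h/\partial w_j.$$

Suppose that $\bar h\ne0$ for some $h\in J$, and choose $h\in J$ with $\bar h$ of least order. The order is positive, as $h(p,b)=0$. In characteristic $0$ some $\partial\bar h/\partial w_j$ is non-zero of smaller order. This is impossible, because $\delta_jh\in J$.

So the finitely many generators of $J$, specialized at $p$, vanish on $\{f(p)=0\}$ near $b$. Since the $f_i$ lie in $J$, the sets $W(p)$ and $\{f(p)=0\}$ coincide near $b$.
\end{proof}

\begin{thm}[Parameterized Smooth Stratification]\label{strat}
Let $\operatorname{Char}K=0$. Every $D$-semianalytic set $X\subset P_{m+M,n+N}$ is a finite union of sets $X_i=\pi(W_i)$, where $W_i$ is a smooth and fiberwise smooth basic subset of some $\Gr B_i$. In particular each $X_i$, and each non-empty fiber $X_i(p)=\pi(W_i(p))$, is a $D$-semianalytic submanifold.
\end{thm}

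\begin{proof}
By the remarks around \eqref{lift}, it suffices to write every basic set as a finite union of basic sets which are smooth and fiberwise smooth. If this fails, take a counterexample $W$ with $\ideal(W)$ maximal. It is non-empty. Apply Lemma \ref{generic} to $W$, and then to the resulting set with all variables counted as fiber variables. If $\Delta$ is the product of the two series obtained, then $W\cap\{\Delta\ne0\}$ is non-empty and has both properties. The basic set $W\cap\{\Delta=0\}$ has a strictly larger ideal, so it is not a counterexample. Hence neither is $W$.
\end{proof}

\section{Piece Number}

It remains to count the components of the fibers of one stratum. We first recall \c{C}elikler's version \cite[Definitions 5.2--5.4]{piece} of Bartenwerfer's invariant.

\begin{defn}
Let $X$ be $D$-semianalytic. For a presentation $X=\bigcup_i(\Dom B_i\cap V(I_i))$, add up the numbers of minimal primes of the ideals $\ideal(\Dom B_i\cap V(I_i))\subset B_i$. The least such sum over all presentations is the \emph{number of irreducible components} $\ic X$.

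Let $d=\gdim X$. A \emph{dimensional filtering} of $X$ is a tuple $(S_d,\dots,S_0)$ of sets with union $X$, where $S_e$ is a finite, possibly empty, union of $e$-dimensional $D$-semianalytic manifolds. None of the unions has to be disjoint. The \emph{piece number} $\pn X$ is the least value of $\sum_e\ic S_e$ over all dimensional filterings. We put $\pn\emptyset=0$.
\end{defn}

Clearly $\ic(X\cup X')\le\ic X+\ic X'$. Moreover, in \eqref{lift} the variable $v_{k+1}$ vanishes on $\Gr B'$. So $B'/\ideal(\pi(W))$ and $R/\ideal(W)$ are the same ring of functions, with $R$ as in Definition \ref{grf}. Therefore every basic set $W\subset\Gr B$ satisfies
\begin{equation}\label{count}\tag{$\dag$}
\ic\pi(W)\le\text{the number of minimal primes of }\ideal(W).
\end{equation}

We will find these primes at points of $W$. For $W\subset P_{M,N}$ and $b\in W$, define the \emph{local ideal}
$$\mfp_b:=\{h\in S_{M,N}:h\text{ vanishes on a neighborhood of $b$ in }W\}.$$
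The intersection of all the local ideals of $W$ is $\ideal(W)$.

\begin{lem}\label{local}
If $f$ cuts out $W\subset P_{M,N}$, then every local ideal $\mfp_b$ of $W$ is a minimal prime of the ideal $(f)\subset S_{M,N}$.
\end{lem}

\begin{proof}
Complete $f$ to a system of local coordinates at $b$. Then $\mfp_b$ is the kernel of the Taylor expansion map from $S_{M,N}$ to $K[[z-b]]/(f)$, where $z=(y,\lambda)$. The target is a power series ring, so $\mfp_b$ is a prime containing $(f)$.

Let $\mfm=(z-b)$ be the maximal ideal of $b$ in $S_{M,N}$. Modulo $\mfm^k$ every series is congruent to its Taylor polynomial of degree less than $k$. Hence $\mfp_b\subset(f)+\mfm^k$ for all $k$. By Krull's Intersection Theorem, $\mfp_b$ and $(f)$ have the same localization at $\mfm$. Since $\mfp_b\subset\mfm$, no smaller prime contains $(f)$.
\end{proof}

\begin{lem}\label{components}
Let $W\subset P_{m+M,n+N}$ be fiberwise smooth. Then the number of minimal primes of $\ideal(W(p))$, for $p\in P_{m,n}$, is bounded.
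\end{lem}

\begin{proof}
Let $f$ be a tuple such that $f(p)$ cuts out $W(p)$ for all $p$. Introduce an open parameter $\tau$ and closed fiber variables $y'=(y'_1,\dots,y'_N)$, and put
$$f^*:=f(x,\rho,y,\tau y').$$
Only finitely many monomials in $\lambda$ contribute to each power of $\tau$, so the entries of $f^*$ lie in $S_{m+M+N,n+1}$. Apply Theorem \ref{modules} to the quotient of this ring by $(f^*)$. With Lemma \ref{cramer}(i), it gives a $\Gamma$ such that every ideal $(f^*(p,t))\subset T_{M+N}$, for $p\in P_{m,n}$ and $t\in K^{\circ\circ}$, has at most $\Gamma$ minimal primes.

Fix $p$, and let $b_1,\dots,b_k\in W(p)$ have distinct local ideals. Choose a non-zero $t\in K^{\circ\circ}$ such that all $\lambda$-coordinates of all the $b_i$ have absolute value at most $|t|$. The map $\theta(y,y')=(y,ty')$ identifies $P_{M+N,0}$ with an open subset of $P_{M,N}$ containing the $b_i$, and $f^*(p,t)=f(p)\circ\theta$ cuts out $\theta^{-1}(W(p))$. By Lemma \ref{local}, the local ideal $\mfq_i\subset T_{M+N}$ of this set at $\theta^{-1}(b_i)$ is a minimal prime of $(f^*(p,t))$. The $\mfq_i$ are distinct, because
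$$\mfp_{b_i}=\{h\in S_{M,N}:h\circ\theta\in\mfq_i\}.$$
Hence $k\le\Gamma$. So $\ideal(W(p))$ is an intersection of at most $\Gamma$ primes, and its minimal primes are among them.
\end{proof}

We can now prove the piece number theorem.

\begin{thm}[{\c{C}elikler \cite[Theorem 5.5]{piece}}]\label{main}
Let $\operatorname{Char}K=0$. For every $D$-semianalytic set $X\subset(K^\circ)^{m+M}\times(K^{\circ\circ})^{n+N}$ there is a $\Gamma\in\mathbb N$ such that $\pn X(p)<\Gamma$ for all $p\in(K^\circ)^m\times(K^{\circ\circ})^n$.
\end{thm}

\begin{proof}
Write $X=\bigcup_iX_i$ with $X_i=\pi(W_i)$ as in Theorem \ref{strat}. Apply Lemma \ref{components} to $W_i$, and \eqref{count} to $W_i(p)\subset\Gr(B_i(p))$. This gives integers $\Gamma_i$ with $\ic X_i(p)\le\Gamma_i$ for all $p$.

Suppose $X(p)\ne\emptyset$. Let $d=\gdim X(p)$, and let $S_e$ be the union of the non-empty $X_i(p)$ of dimension $e$. By the Inverse Function Theorem, a non-empty $e$-dimensional submanifold has a projection to $e$ coordinates with an interior point. So $S_e=\emptyset$ for $e>d$, and $(S_d,\dots,S_0)$ is a dimensional filtering of $X(p)$. Thus
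$$\pn X(p)\le\sum_e\ic S_e\le\sum_i\Gamma_i,$$
and we may take $\Gamma=1+\sum_i\Gamma_i$.
\end{proof}

The stratification theorem of \cite{piece} also asserts that $\gdim X=\max_i\gdim X_i$. This was not needed above, but it follows from the same lemmas.

\begin{cor}\label{dim}
Let $\operatorname{Char}K=0$. If a non-empty $D$-semianalytic set $X$ is a finite union of non-empty submanifolds, then $\gdim X$ is the largest of their dimensions.
\end{cor}

\begin{proof}
Let $\dim X$ be the largest dimension of a non-empty submanifold contained in $X$. A submanifold of dimension less than $e$ meets an $e$-dimensional submanifold $Y$ in a locally closed subset of $Y$ without interior, and finitely many such sets cannot cover $Y$. So $\dim X$ is the largest dimension in any finite decomposition of $X$ into submanifolds. We saw above that $\dim X\le\gdim X$.

We show by induction on $d$ that $\dim X\ge d$ whenever the projection of $X$ to some $d$ coordinates has an interior point. The case $d=0$ is trivial. For $d\ge1$, let $\xi$ be one of these coordinates and apply Theorem \ref{strat} with $\xi$ as the only parameter. By induction $\dim X(c)\ge d-1$ for infinitely many $c$. So there is one index $i$ such that $W_i(c)$ is non-empty of dimension at least $d-1$ for infinitely many $c$. Suppose $\dim W_i\le d-1$. Then for each such $c$ the set $W_i\cap\{\xi=c\}$ is open in $W_i$, so $\xi-c$ lies in a local ideal of $W_i$. But the smooth set $W_i$ has finitely many local ideals by Lemma \ref{local}, and each contains $\xi-c$ for at most one $c$. Hence $\dim X_i=\dim W_i\ge d$.
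\end{proof}

\end{document}
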